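# List colouring with a bounded palette: the two questions of Král' and Sgall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C(k,\ell)$ be the largest choice number of a graph that can be coloured from every assignment of $k$-element lists drawn from a palette of $\ell$ colours. Bonamy and Kang proved that $C(k,2k-1)\ge\binom{2k-1}{k}$, while the best known upper bound was $O(16^k\ln k)$. We show that their lower bound is tight up to a factor $O(k\ln^2k)$. We also improve the upper bounds on $C(k,\ell)$ exponentially whenever $\ell\sim bk$ with $b>2$ fixed. Finally, we show that $C(k,\ell)\ge1.001k$ for all large $k$ and every $\ell$. Thus no palette size guarantees $(k+1)$-choosability, which answers a 2005 question of Král' and Sgall in the negative.

## 1. Introduction

Graphs are finite and simple. A graph is **$(k,\ell)$-choosable** if it has a proper colouring from every assignment of $k$-element lists contained in $[\ell]=\{1,\dots,\ell\}$. It is **$k$-choosable** if this holds for all $\ell\ge k$. The least such $k$ is the choice number $\operatorname{ch}(G)$. For $k\ge2$ and $\ell\ge2k-1$, put

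$$C(k,\ell)=\max\{\operatorname{ch}(G): G\text{ is }(k,\ell)\text{-choosable}\}.$$

This quantity is nonincreasing in $\ell$. Král' and Sgall [10] proved that it is finite and asked two questions.

1. Given $k$, is there an $\ell$ such that every $(k,\ell)$-choosable graph is $(k+1)$-choosable?
2. Must $C(k,2k-1)$ grow exponentially in $k$?

### Previous results

For $b>2$, write

$$f(b)=2\,b^{b/2}(b-1)^{1-b}(b-2)^{b/2-1}.$$

To our knowledge, the best previous bounds are the following.

**The smallest palette.** Bonamy and Kang [4] answered the second question by proving the lower bound in

$$\binom{2k-1}{k}\le C(k,2k-1)\le O(16^k\ln k).$$

The upper bound is Kang's refinement [8] of the bound in [10]. Both build on an argument of Alon [2].

**Linear palettes.** If $\ell\sim bk$ with $b>2$ fixed, then

$$\left(\frac{f(b)^2}{4}+o(1)\right)^k\le C(k,\ell)\le\left(\min\left\{f(b)^2,\frac{2b}{b-2}\right\}+o(1)\right)^k.$$

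The upper bound with base $f(b)^2$ comes from [8]. The lower bound and the upper bound with base $2b/(b-2)$ are the main results of [4].

**Arbitrarily large palettes.** Král' and Sgall [10] proved that $C(k,\ell)\ge k+1$ for all $k\ge3$ and all $\ell$. The container argument of Saxton and Thomason [12] gives $C(k,\ell)\le2^{k+o(k)}$ for large $\ell$. The first question remained open. Bonamy and Kang showed that a suitable $\ell$, if one exists, must be $\Omega(k^2/\ln k)$.

### New results

**Theorem 1.** Let $k\ge2$ and $\ell\ge2k-1$. Put

$$h=\lceil\ell/2\rceil,\qquad P=\binom{2h-1}{k}\Big/\binom hk .$$

Every $(k,\ell)$-choosable graph has average degree at most $24\,h(1+\ln h)\ln(2k)\,P$. Consequently,

$$C(k,\ell)\le1+24\,h(1+\ln h)\ln(2k)\,P.$$

The degree bound is tight up to a factor $O(h\ln h\ln k)$; see the end of Section 2.

**Corollary 2.**

- **(a)** $\binom{2k-1}{k}\le C(k,2k-1)\le O(k\ln^2k)\binom{2k-1}{k}$. In particular, $C(k,2k-1)^{1/k}\to4$.
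- **(b)** If $\ell\sim bk$ with $b>2$ fixed, then $C(k,\ell)\le(f(b)+o(1))^k$. Moreover, $f(b)<\min\{f(b)^2,\,2b/(b-2)\}$ for every $b>2$.
- **(c)** Every $(k,2k^2-1)$-choosable graph has average degree $O(2^kk^2\ln^2k)$. Hence every graph $G$ of average degree $d$ satisfies, as $d\to\infty$,
$$\operatorname{ch}(G)\ge\log_2d-(2+o(1))\log_2\log_2d.$$

For example, when $\ell=3k$, part (b) lowers the base from $6$ to $3\sqrt3/2<2.6$. Part (c) sharpens the bound $\operatorname{ch}(G)\ge(1+o(1))\log_2d$ of [12].

The next theorem answers the first question of Král' and Sgall. The answer is negative even if $k+1$ is replaced by $k+o(k)$.

**Theorem 3.** For every $k\ge10^{11}$ and every $\ell\ge k$, there is a $(k,\ell)$-choosable graph $G$ with $\operatorname{ch}(G)\ge1.001k$.

We have not tried to optimise the constants.

## 2. The upper bound

The proof records the colours of a few vertices, in the spirit of the Kleitman–Winston algorithm [9]. As in Saxton and Thomason [12], we order the vertices by degree and control every initial segment.

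Two further ideas give the near-optimal bound. First, we record a colour only when the whole list of the vertex lies in a specified test set, so there is no cost for specifying which vertices were recorded. Second, we measure progress by a harmonic potential, which lets the test sets have size exactly $h$.

### Proof of Theorem 1

Let $G$ be $(k,\ell)$-choosable. Since $2h-1\le\ell$, we may use the palette $\Omega=[2h-1]$. Put $p=1/P$. This is the probability that a uniformly random $k$-subset of $\Omega$ lies in a given $h$-subset.

Order the vertices as $v_1,\dots,v_n$ so that their degrees satisfy $d_1\ge\dots\ge d_n$. Let $m$ be the number of edges.

**Step 1: records and test sets.** A *record* of length $i$ is a sequence $\sigma\in(\Omega\cup\{*\})^i$. For a vertex $u$, let

$$F_\sigma(u)=\{\sigma_j: j\le i,\ v_j\text{ is adjacent to }u\}\setminus\{*\}.$$

Call $u$ *saturated* under $\sigma$ if $|F_\sigma(u)|\ge h$. A saturated vertex stays saturated when the record is extended.

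To each record $\sigma$ of length $i-1<n$ we assign a *test set* $S(\sigma)$. There are three cases.

**(i)** The vertex $v_i$ is saturated. Let $S(\sigma)$ be any $h$-subset of $F_\sigma(v_i)$.

**(ii)** The vertex $v_i$ is unsaturated, and its set $U$ of unsaturated neighbours has size at least $d_i/4$. For $c\in\Omega$, put

$$g_\sigma(c)=\sum_{u\in U:\ c\notin F_\sigma(u)}\frac1{h-|F_\sigma(u)|}.$$

Every $h$-set $Y\subseteq\Omega$ satisfies

$$\sum_{c\in Y}g_\sigma(c)=\sum_{u\in U}\frac{|Y\setminus F_\sigma(u)|}{h-|F_\sigma(u)|}\ge|U|\ge\frac{d_i}4.$$

Thus at most $h-1$ colours have $g_\sigma(c)<d_i/(4h)$. Since $|\Omega|=2h-1$, we can choose an $h$-set $S(\sigma)$ such that

$$g_\sigma(c)\ge\frac{d_i}{4h}\qquad\text{for all }c\in S(\sigma).\tag{1}$$

**(iii)** In the remaining case, put $S(\sigma)=\emptyset$.

Call $\sigma$ *active* in cases (i) and (ii). All test sets are fixed before any lists are chosen.

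**Step 2: choosing the lists.** Write $\sigma_{<j}=(\sigma_1,\dots,\sigma_{j-1})$. Given lists $L(v_1),\dots,L(v_i)$, call a record $\sigma$ of length $i$ *admissible* if, for every $j\le i$,

- $\sigma_j\in L(v_j)$ when $L(v_j)\subseteq S(\sigma_{<j})$, and
- $\sigma_j=*$ otherwise.

Let $\alpha(\sigma)$ be the number of $j\le i$ for which $\sigma_{<j}$ is active. Let $\beta(\sigma)$ be the number of $j\le i$ with $\sigma_j\ne*$. Give $\sigma$ the weight

$$w(\sigma)=e^{p\alpha(\sigma)/2}(2k)^{-\beta(\sigma)}.$$

We choose the lists in order so that, for every $i$, the admissible records of length $i$ have total weight at most $1$. This is a potential argument of Erdős–Selfridge type [7].

The requirement holds for $i=0$. Suppose it holds for $i-1$, and choose $L(v_i)$ uniformly from the $k$-subsets of $\Omega$. Consider an admissible record $\sigma$ of length $i-1$.

If $\sigma$ is inactive, it has exactly one admissible extension, and that extension has the same weight.

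If $\sigma$ is active, then with probability $1-p$ it has one admissible extension, of weight $e^{p/2}w(\sigma)$. With probability $p$ it has $k$ admissible extensions, each of weight $e^{p/2}w(\sigma)/(2k)$. Their expected total weight is

$$e^{p/2}(1-p/2)\,w(\sigma)\le w(\sigma).$$

Hence some choice of $L(v_i)$ maintains the requirement.

Fix the resulting assignment $L$. Every admissible record has weight at most $1$, and so satisfies

$$p\,\alpha(\sigma)\le2\ln(2k)\,\beta(\sigma).\tag{2}$$

**Step 3: the record of a colouring.** By hypothesis, $G$ has a proper $L$-colouring $\varphi$. Define a record $\sigma$ of length $n$ recursively: put $\sigma_i=\varphi(v_i)$ if $L(v_i)\subseteq S(\sigma_{<i})$, and $\sigma_i=*$ otherwise. Every prefix of $\sigma$ is admissible. Let

$$I=\{i:\sigma_{<i}\text{ is active}\},\qquad T=\{i:\sigma_i\ne*\}.$$

By (2), we have $p|I\cap[i]|\le2\ln(2k)|T\cap[i]|$ for every $i$. Multiply by $d_i-d_{i+1}\ge0$, where $d_{n+1}=0$, and sum over $i$. This gives

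$$p\sum_{i\in I}d_i\le2\ln(2k)\sum_{i\in T}d_i.\tag{3}$$

We first bound the right side. Since $\varphi$ is proper, $\varphi(v_i)\notin F_{\sigma_{<i}}(v_i)$. Therefore every $i\in T$ falls under case (ii). For a record $\tau$, define

$$\Phi(\tau)=\sum_{u\in V(G)}\ \sum_{0\le j<\min\{h,|F_\tau(u)|\}}\frac1{h-j}.$$

Always $0\le\Phi(\tau)\le n(1+\ln h)$. Along the prefixes of $\sigma$, the potential is unchanged at steps $i\notin T$. At a step $i\in T$, it increases by exactly $g_{\sigma_{<i}}(\varphi(v_i))$. As $\varphi(v_i)\in S(\sigma_{<i})$, inequality (1) yields

$$\sum_{i\in T}d_i\le4h(1+\ln h)\,n.\tag{4}$$

Next put $x=\sum_{i\in I}d_i$. At most $x$ edges have an end with index in $I$. Consider any other edge $v_iv_j$, with $i<j$. Since $j\notin I$, the vertex $v_j$ is unsaturated under $\sigma_{<j}$, and hence under $\sigma_{<i}$. Since $i\notin I$, the vertex $v_i$ has fewer than $d_i/4$ neighbours that are unsaturated under $\sigma_{<i}$. Therefore

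$$m\le x+\frac14\sum_{i\notin I}d_i=x+\frac{2m-x}{4},$$

so $x\ge2m/3$. Combining this with (3) and (4) gives

$$\frac{2m}{n}\le\frac{24\,h(1+\ln h)\ln(2k)}{p}.$$

Every subgraph of $G$ is also $(k,\ell)$-choosable, so every nonempty subgraph has a vertex whose degree is at most this bound. Greedy colouring now gives the bound on $C(k,\ell)$. ∎

### Proof of Corollary 2

For (a), we have $h=k$ and $P=\binom{2k-1}{k}$. The lower bound is from [4].

For the other parts, write

$$P=\prod_{i=0}^{k-1}\frac{2h-1-i}{h-i}.$$

If $\ell\sim bk$, then

$$\frac{\ln P}{k}\longrightarrow\int_0^1\ln\frac{b-x}{b/2-x}\,dx=\ln f(b).$$

The integral also shows that $2\le f(b)\le2(b-1)/(b-2)$. This proves (b).

If $h=k^2$, then

$$P\le2^k\prod_{i=0}^{k-1}\left(1+\frac{i}{2(k^2-k)}\right)\le e^{1/4}2^k.$$

This gives the first assertion of (c). For the second, take $k=\operatorname{ch}(G)$. Either $k>\log_2d$, or the first assertion gives $d=O\big(2^k(\ln d)^2(\ln\ln d)^2\big)$. In both cases the claim follows. ∎

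### Sharpness of the degree bound

The classical argument of [6] shows that $K_{r,r}$ is $(k,\ell)$-choosable whenever $2r<P$. Indeed, let $S$ be a uniformly random $h$-subset of $[\ell]$. A given list lies inside $S$ with probability at most $1/P$, and the same holds for the complement of $S$. So some $S$ meets every list on the first side and contains no list on the second. Colour the first side from $S$ and the second from its complement.

Thus the degree bound in Theorem 1 is tight up to a factor $O(h\ln h\ln k)$.

Similarly, let $m(k)$ be the least number of edges in a non-2-colourable $k$-uniform hypergraph. Then $K_{r,r}$ is $k$-choosable whenever $2r<m(k)$ [6]. Improving the degree bound in Corollary 2(c) to $o(2^kk^2)$ would therefore improve Erdős's 1964 bound $m(k)=O(2^kk^2)$ [5].

## 3. A linear gap for every palette size

We build a long ring of layers whose chromatic number exceeds, by a constant factor, the choice number left after deleting part of any one layer. We then attach many copies of the ring to a common independent set. With a bounded palette, repeated colours on that set provide enough spare colours to simulate the deletion. This use of precolouring extension follows an idea of Král' and Sgall [10].

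We use three published results.

- **Noel–Reed–Wu theorem** [11]. If $|V(F)|\le2\chi(F)+1$, then $\operatorname{ch}(F)=\chi(F)$.
- **Hoeffding's inequality** (see [3]). If $X$ is a sum of $m$ independent $\{0,1\}$-valued variables and $\lambda>0$, then $\Pr(X\le\mathbb EX-\lambda)\le e^{-2\lambda^2/m}$.
- **Lovász Local Lemma** (see [3]). Suppose each of finitely many events has probability at most $q$ and is mutually independent of all but at most $\Delta$ of the others. If $eq(\Delta+1)\le1$, then with positive probability none of them occurs.

The first result implies that every $s$-colourable graph with at most $2s$ vertices is $s$-choosable. To see this, add vertices until there are $2s$, and then add edges one at a time until the chromatic number is $s$.

Throughout this section, $n\ge10^8$ is a multiple of $10$.

### 3.1 The ring

**Lemma 4.** There is a bipartite graph $\Gamma$ with $n$ vertices on each side and at most $25n$ edges such that every vertex cover contains at least $4n/5$ vertices of one side.

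*Proof.* Choose $25n$ edges independently and uniformly, ignoring repetitions. We have

$$\binom n{n/5}\le\left(5^{1/5}(5/4)^{4/5}\right)^n<e^{0.501n}.$$

The probability that some two $(n/5)$-sets on opposite sides have no edge between them is therefore at most

$$\binom n{n/5}^2(24/25)^{25n}<e^{1.002n-1.02n}<1.$$

Take an outcome with no such pair. The complement of a vertex cover is independent, so it has fewer than $n/5$ vertices on one side. ∎

Let $M\ge10^6$ be odd, and take indices modulo $M$. Form an auxiliary graph $B$ from disjoint $n$-sets $X_1,\dots,X_M$ by placing a copy of $\Gamma$ between $X_t$ and $X_{t+1}$ for every $t$. Let $E_t$ be the edge set of this copy. The graph $B$ is triangle-free.

Take further disjoint sets $Q_1,\dots,Q_M$, each of size $48n$. The graph $H=H(n,M)$ has vertex set

$$\bigcup_t(E_t\cup Q_t).$$

In particular, the edges of $B$ are vertices of $H$. Call $E_t\cup Q_t$ *layer* $t$, and define the *windows*

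$$W_t=E_t\cup E_{t+1}\cup E_{t+2}\cup Q_t\cup Q_{t+1}\cup Q_{t+2}\cup Q_{t+3}.$$

Two distinct vertices of $H$ are adjacent exactly when they lie in a common window and are not two edges of $B$ with a common endpoint.

**Lemma 5.** $\chi(H)\ge194.4n$.

*Proof.* Fix a proper colouring of $H$. It induces a colouring of the edges of $B$.

No three-edge path in $B$ is monochromatic. Indeed, if its middle edge is in $E_t$, then its end edges are disjoint and both lie in $W_{t-1}$, so they are adjacent in $H$. Since $B$ is triangle-free, every monochromatic component is a star.

Choose a centre for each such star, arbitrarily if it has only one edge. For an edge $e$ of $B$, let $z(e)$ be the centre of its star. Thus $z(e)$ is an endpoint of $e$.

If two edges in a common window have the same colour, then they share an endpoint, and so have the same centre. Hence the number of colours on $E_t\cup E_{t+1}\cup E_{t+2}$ is at least

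$$|z(E_t)\cup z(E_{t+1})\cup z(E_{t+2})|.\tag{5}$$

The set $z(E_t)$ covers all edges of $E_t$. By Lemma 4, we may choose $\varepsilon_t\in\{0,1\}$ such that

$$|z(E_t)\cap X_{t+\varepsilon_t}|\ge4n/5.$$

As $M$ is odd, $\varepsilon_s=\varepsilon_{s+1}$ for some $s$. Put $t=s$ if this common value is $0$, and $t=s-1$ if it is $1$. In either case,

$$\varepsilon_t\le\varepsilon_{t+1}\le\varepsilon_{t+2}.$$

The indices $t+\varepsilon_t$, $t+1+\varepsilon_{t+1}$ and $t+2+\varepsilon_{t+2}$ are therefore distinct. So (5) is at least $12n/5$.

Each of the $192n$ vertices in $Q_t\cup\dots\cup Q_{t+3}$ is adjacent to every other vertex of $W_t$. Thus $W_t$ receives at least $192n+2.4n$ colours. ∎

The next proof uses random splitting of the palette, as in [1, 6]. We make the splitting local so that the estimate does not depend on $M$.

**Lemma 6.** For every $r$, we have $\operatorname{ch}(H-E_r)\le194.1n$.

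*Proof.* After shifting indices, assume $r=M$. Let $L$ assign a list of $194.1n$ colours to each vertex of $H-E_M$.

**Blocks.** For $1\le t\le M$, put

$$(V_t,s_t)=\begin{cases}(Q_t,\ 48)&\text{if }t\text{ is odd},\\ (Q_t\cup E_{t-1}\cup E_t,\ 49)&\text{if }t\text{ is even}.\end{cases}$$

Since $M$ is odd, the blocks $V_t$ partition the vertices of $H-E_M$. They have three properties.

1. *Each $H[V_t]$ is $s_tn$-choosable.* This is clear for odd $t$. For even $t$, colour each edge in $E_{t-1}\cup E_t$ by its endpoint in $X_t$, and use $48n$ further colours on $Q_t$. This is a proper colouring with at most $49n$ colours. Since $|V_t|\le98n$, the Noel–Reed–Wu theorem applies.
2. *Any two adjacent vertices lie in the union of four cyclically consecutive blocks.* Indeed, $W_t\setminus E_M\subseteq V_t\cup\dots\cup V_{t+3}$.
3. *Any four cyclically consecutive values $s_t$ sum to at most $194$.* This holds because no two cyclically consecutive values both equal $49$.

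Take a cycle of $\sum_ts_t$ points and divide it into consecutive arcs $R_1,\dots,R_M$ with $|R_t|=s_t$.

**A random set for each colour.** Put $D=10^6$. Fix a second partition of the same cycle into consecutive arcs $J_j$, indexed cyclically, each containing between $D$ and $2D$ points.

For every colour $c$ occurring in the lists and every $j$, choose

$$y_{c,j}\in J_j,\qquad\theta_{c,j}\in\{0,\dots,193\}$$

uniformly, with all choices independent.

For fixed $c$, the points $y_{c,j}$ cut the cycle into segments $[y_{c,j},y_{c,j+1})$. Discard the last $194$ points of each segment, or the whole segment if it is shorter. From the remainder of the segment starting at $y_{c,j}$, select the points whose forward distance from $y_{c,j}$ is congruent to $\theta_{c,j}$ modulo $194$. Let $I_c$ be the set of all selected points.

Distinct points of $I_c$ have cyclic distance at least $194$. By property 3, any four consecutive arcs $R_t$ together contain at most one point of $I_c$.

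A given point is discarded only if one of the next $194$ points is a cut point, which has probability at most $194/D$. Conditional on not being discarded, it is selected with probability $1/194$. Since $|I_c\cap R_t|\le1$, we obtain

$$\Pr(I_c\cap R_t\ne\emptyset)\ge\frac{s_t}{194}\left(1-\frac{194}{D}\right).\tag{6}$$

**Sublists.** For $v\in V_t$, let

$$L'(v)=\{c\in L(v):I_c\cap R_t\ne\emptyset\}.$$

By property 2, adjacent vertices in different blocks have disjoint sublists. By property 1, it therefore suffices to find an outcome in which $|L'(v)|\ge s_tn$ for every $t$ and every $v\in V_t$.

The variable $|L'(v)|$ is a sum of $194.1n$ independent indicators. By (6),

$$\mathbb E|L'(v)|\ge\frac{194.1}{194}\left(1-\frac{194}{10^6}\right)s_tn\ge1.0003\,s_tn\ge s_tn+\frac n{100}.$$

Hoeffding's inequality gives

$$\Pr(|L'(v)|<s_tn)\le e^{-n/10^6}.$$

This bad event depends only on the variables $y_{c,j},\theta_{c,j}$ for which $J_{j-1}\cup J_j\cup J_{j+1}$ meets $R_t$. There are at most four such $j$. Each $j$ is relevant in this way to at most $6D$ blocks, and each block has at most $98n$ vertices. We may therefore apply the Local Lemma with

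$$\Delta+1\le4\cdot6D\cdot98n<3\cdot10^9n.$$

For $n\ge10^8$ we have $e\cdot e^{-n/10^6}\cdot3\cdot10^9n<1$. Hence the required outcome exists. ∎

### 3.2 Proof of Theorem 3

Given $k\ge10^{11}$ and $\ell\ge k$, put

$$n=10\lfloor k/2200\rfloor,\qquad a=k-194.1n,\qquad K=a+194.4n-1.$$

These are integers, and $n\ge10^8$. Since $k\ge220n$, we have $a\ge25n+1$. Also

$$K+1=k+0.3n=k+3\lfloor k/2200\rfloor\ge1.001k.$$

Let $A$ be a set of $a\ell$ vertices. Choose an odd integer

$$M\ge\max\left\{10^6,\ 6\binom{a\ell}{a}\right\}.$$

Choose $a$-subsets $A_1,\dots,A_M$ of $A$ so that every $a$-subset of $A$ occurs at six consecutive indices.

Form $G$ from the independent set $A$ and $K^{|A|}$ disjoint copies of $H(n,M)$. In every copy, and for every $t$, join each vertex of layer $t$ to all of $A_t$.

**The graph $G$ is not $K$-choosable.** Give the vertices of $A$ pairwise disjoint lists of size $K$. Let $Z$ be a set of $194.4n-1$ further colours. Index the copies of $H$ by the $K^{|A|}$ colourings $\psi$ of $A$ from its lists. In the copy indexed by $\psi$, give each vertex of layer $t$ the list

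$$\psi(A_t)\cup Z.$$

Every $\psi$ is injective, so these lists have size $K$.

Suppose a proper colouring from these lists exists, and let $\psi$ be its restriction to $A$. Then the copy indexed by $\psi$ uses only colours from $Z$, contradicting Lemma 5. Hence $\operatorname{ch}(G)\ge K+1\ge1.001k$.

**The graph $G$ is $(k,\ell)$-choosable.** Take any assignment of $k$-subsets of $[\ell]$, and colour $A$ arbitrarily from its lists. Some $a$-subset of $A$ is monochromatic. Choose $r$ so that $A_{r-2},\dots,A_{r+3}$ all equal this subset.

Consider any copy of $H$. The colouring of $A$ removes at most one colour from each list in layers $r-2,\dots,r+3$. It removes at most $a$ colours from every other list.

Colour the at most $25n$ vertices of $E_r$ with distinct available colours. This is possible because $k-1\ge25n$. The only windows containing $E_r$ are $W_{r-2}$, $W_{r-1}$ and $W_r$, so all neighbours of $E_r$ in the copy lie in layers $r-2,\dots,r+3$. A vertex in those layers has now lost at most $1+25n\le a$ colours.

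Thus every vertex of $H-E_r$ retains at least $k-a=194.1n$ available colours. Lemma 6 completes the colouring of this copy. There are no edges between copies, so all of $G$ can be coloured. ∎

## 4. What remains open

Theorem 3 does not decide the first question for small $k$. In particular, it leaves open the question in [4] of whether every $(3,9)$-choosable graph is $4$-choosable. For large $k$, our results give

$$1.001k\le\lim_{\ell\to\infty}C(k,\ell)\le O(2^kk^2\ln^2k).$$

For $\ell\sim bk$ with $b>2$, the exponential growth rate of $C(k,\ell)$ lies between $f(b)^2/4$ and $f(b)$. The complete bipartite graphs at the end of Section 2 show that the base $f(b)$ cannot be lowered by bounding degeneracy alone.

## References

1. N. Alon, Choice numbers of graphs: a probabilistic approach, *Combin. Probab. Comput.* 1 (1992), 107–114.
2. N. Alon, Degrees and choice numbers, *Random Structures Algorithms* 16 (2000), 364–368.
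3. N. Alon and J. H. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.
4. M. Bonamy and R. J. Kang, List coloring with a bounded palette, *J. Graph Theory* 84 (2017), 93–103; arXiv:1507.03495.
5. P. Erdős, On a combinatorial problem. II, *Acta Math. Acad. Sci. Hungar.* 15 (1964), 445–447.
6. P. Erdős, A. L. Rubin and H. Taylor, Choosability in graphs, *Congr. Numer.* 26 (1980), 125–157.
7. P. Erdős and J. L. Selfridge, On a combinatorial game, *J. Combin. Theory Ser. A* 14 (1973), 298–301.
8. R. J. Kang, Improper choosability and Property B, *J. Graph Theory* 73 (2013), 342–353.
9. D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, *Discrete Math.* 41 (1982), 167–172.
10. D. Král' and J. Sgall, Coloring graphs from lists with bounded size of their union, *J. Graph Theory* 49 (2005), 177–186.
11. J. A. Noel, B. A. Reed and H. Wu, A proof of a conjecture of Ohba, *J. Graph Theory* 79 (2015), 86–102.
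12. D. Saxton and A. Thomason, Hypergraph containers, *Invent. Math.* 201 (2015), 925–992.
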